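\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{claim}{Claim}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\sc\bf\large\MakeUppercase{Segmentation of Change-point Models with Unknown Dependence: False Positive Control and Optimal Power}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a segmentation procedure for normal observations whose covariance is completely unknown. Its probability of any false positive is at most $\alpha$ for every sample size, every mean and every noise with stationary increments. No mixing condition or spectral bound is needed. When the change-points do not fill the sequence, the procedure asymptotically matches the power of the likelihood ratio statistic with known covariance, under mild conditions on the spectrum. For both short and long memory we determine the exact detection threshold and show that the procedure attains it.
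\end{abstract}

\section{Introduction}

Long sequences in genomics, climatology and other fields are routinely cut into segments of constant mean, although their noise is seldom independent. We study the model
\[
X_i=\mu_i+\varepsilon_i,\qquad 1\le i\le m,
\]
where the vector $\mu$ is arbitrary. An integer $\tau$ is a change-point if $\delta_\tau=\mu_{\tau+1}-\mu_\tau\ne0$, and $M$ is the number of change-points. About the noise we assume only that $(\varepsilon_i)_{i\in\mathbb Z}$ is a centered normal sequence with stationary increments. We call such a noise \emph{admissible}. This covers every stationary normal sequence, with short or long memory, as well as random walks and sinusoids with normal coefficients. The covariance is unknown and may vary with $m$.

A segmentation procedure reports intervals. A reported interval is a \emph{false positive} if $\mu$ is constant on it. The procedure has \emph{level $\alpha$} for a given noise if, for every $\mu$, the probability of at least one false positive is at most $\alpha$.

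The independent case is well understood. \cite{FLS} obtained this strong form of control by thresholding a local likelihood ratio (LLR) statistic; see also \cite{FMS}. \cite{VFLR} found the optimal rate of detection and \cite{JW} the optimal constant. \cite{DW} treat the false discovery rate.

\cite{FLS} close by raising the dependent case. They observe that corrections for dependence can control false positives under suitable conditions, but lose much power, because the change-points bias the estimated variance and autocorrelation. Later work uses autoregressive models \citep{FS,RRRF,CF}, estimates of the long run variance \citep{DEV}, self-normalization \citep{ZJS} or the bootstrap \citep{BD}. These methods assume a parametric model or a quantitative form of weak dependence. \cite{LM} prove consistency of least squares under long memory. The closest optimality result is that of \cite{EMPW}, who found the detection boundary for one bump in short memory normal noise with \emph{known} covariance. We know of no earlier procedure that controls false positives over all covariances and retains nontrivial power. The impossibility of estimating a long run variance uniformly \citep{Po} might suggest that there is none.

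To discuss power we need a benchmark. Say that $\tau$ has \emph{background} $(h_1,h_2)$ if $\mu$ is constant on $(\tau-h_1,\tau]$ and on $(\tau,\tau+h_2]$, both within $[1,m]$. The background need not be the largest possible. Given a background, $\tau$ is \emph{detected} if some reported interval contains $\tau$ and $\tau+1$ and lies in $(\tau-h_1,\tau+h_2]$. Let
\begin{equation}\label{sigma}
\sigma(h_1,h_2)^2=\min\Big\{\Var\Big(\sum_{-h_1<i\le h_2}w_i\varepsilon_i\Big):\ \sum_i w_i=0,\ \sum_{i>0}w_i=1\Big\}.
\end{equation}
The minimizing contrast, standardized, is the LLR statistic for known covariance. At $\tau$ its mean is $\delta_\tau/\sigma(h_1,h_2)$. For independent noise of unit variance, $\sigma^2=1/h_1+1/h_2$.

Our first result is a single procedure that has level $\alpha$ for all admissible noises (Theorem \ref{t1}). Our second is that it reproduces the LLR statistic for known covariance, with a negligible error, unless the change-points fill the sequence or the spectrum is nearly concentrated on lines (Theorem \ref{t2}). Our third identifies
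\[
\frac{|\delta_\tau|}{\sigma(h_1,h_2)}=\{2\log(m/h_1)\}^{1/2}+\{2\log K\}^{1/2}
\]
as the exact threshold for detecting $K$ change-points in short or long memory noise (Theorem \ref{t3}). Our procedure succeeds above it, and every procedure fails below it, even one that knows the covariance.

The method never extrapolates to frequency zero. It learns the covariance of a window from translates of that window. A nonconstant mean can only inflate the expected sample covariance, so the danger is that the sample covariance is far from its expectation. For a stationary normal sequence this is likely only if the spectrum has a sharp peak, and a peak shows in the periodogram whatever the mean may be. The data can therefore certify their own covariance estimate. A majority vote among stretches of the data then removes the bias caused by change-points.

Section 2 defines the procedure and bounds its false positive probability. Section 3 treats power. Section 4 gives a supplementary procedure for spectra with lines, and Section 5 discusses what remains open. The longer proofs are in the Appendix.

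\medskip\noindent{\bf Remarks.}
(i) Some distributional assumption is necessary. A centered bump repeated with period $m$ at a uniformly random phase, added to white noise, is stationary. A procedure that finds bumps cannot have small level for this noise.

\smallskip\noindent
(ii) We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm of a matrix, and $\Phi$ for the standard normal distribution function. Constants $C$ may change from line to line. They are absolute unless we say otherwise.

\section{False positive probabilities}

Fix $m\ge3$ and $\alpha\in(0,1)$, and put $\ell=\log m$. Let $\mathcal D$ be the set of integers $\lceil(1+1/\ell)^j\rceil\le m$, $j\ge0$. It contains all positive integers up to $\ell$, and it meets $[(1-1/\ell)h,h]$ for every positive integer $h\le m$. A \emph{design} is a quadruple $(r,u,v,n)$, where $r,n\le m$ are powers of two (including 1) and $u,v\in\mathcal D$. The number $\mathcal N$ of designs is of order $\ell^6$. Put
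\[
\beta=\frac{\alpha}{8\mathcal N},\qquad p=u+v-1,\qquad z_r=\Big\{2\log\frac{m}{r\beta}\Big\}^{1/2}.
\]

For each design, consider those \emph{windows}
\[
I_k=\{(k-u)r+1,\dots,(k+v+1)r-1\}
\]
that lie in $[1,m]$. There are at most $m/r$ of them. Cut the first $ur$ observations of $I_k$ into $u$ consecutive groups of length $r$, and the last $vr$ into $v$ such groups. The $r-1$ observations in the middle are not used. Let $W_k\in\mathbb R^p$ be the vector of successive differences of the $u+v$ group averages. Let $e$ be the $u$th coordinate vector, which picks out the difference across the middle. The noise part $N_k=W_k-\E W_k$ is a stationary normal sequence, and we write $\Gamma=\Cov(N_k)$.

Divide the indices $k$ into consecutive \emph{training sets} of $n$ indices each, ignoring any remainder. For a training set $\mathcal T$ let
\[
\hat\Sigma=\frac1n\sum_{k\in\mathcal T}W_kW_k\T,\qquad
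\hat W(\omega)=\frac1n\sum_{k\in\mathcal T}\mathrm e^{\ii k\omega}W_k .
\]
The training set is \emph{accepted} if $\hat\Sigma$ is invertible and
\begin{equation}\label{check}
\max_\omega\ \hat W(\omega)^*\hat\Sigma^{-1}\hat W(\omega)\le\eta:=\frac{\beta^6}{25p^3}.
\end{equation}
An accepted training set \emph{votes} for every window $I_k$, inside or outside $\mathcal T$, such that
\begin{equation}\label{stat}
|T_k|>(1+6\beta)z_r,\qquad\text{where}\quad T_k=\frac{e\T\hat\Sigma^{-1}W_k}{(e\T\hat\Sigma^{-1}e)^{1/2}}.
\end{equation}
The procedure reports $I_k$ if more than half of all training sets of its design vote for it.

\begin{theorem}\label{t1}
For every $m\ge3$, every $\mu\in\mathbb R^m$ and every admissible noise, the probability that the procedure reports a false positive is at most $\alpha$.
\end{theorem}

To prove this, fix a design and a training set. Let
\[
G=\E\hat\Sigma=\Gamma+\frac1n\sum_{k\in\mathcal T}(\E W_k)(\E W_k)\T\succeq\Gamma .
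\]
If $G$ is singular, then so is $\hat\Sigma$ almost surely, and the set casts no votes. Otherwise put
\[
A=G^{-1/2}\hat\Sigma G^{-1/2},\qquad s=\frac{G^{-1/2}e}{|G^{-1/2}e|},\qquad \zeta=\beta p^{-1/2}\le\tfrac18 .
\]
The key inequality is
\begin{equation}\label{key}
\p\{\mathcal T\text{ is accepted and }\|A-I\|>\zeta\}\le2\beta .
\end{equation}
We also use the perturbation bound
\begin{equation}\label{pert}
|T_k-s\T G^{-1/2}W_k|\le3\zeta\,|G^{-1/2}W_k|\qquad\text{whenever }\|A-I\|\le\zeta .
\end{equation}
Both are proved in Appendix A.

If $\mu$ is constant on $I_k$, then $G^{-1/2}W_k$ is centered normal with covariance at most $I$. Each of the events
\[
|s\T G^{-1/2}W_k|>z_r,\qquad |G^{-1/2}W_k|>p^{1/2}+z_r
\]
then has probability at most $\exp(-z_r^2/2)=r\beta/m$, the second by Gaussian concentration. Outside these events and the event in \eqref{key}, an accepted set has
\[
|T_k|\le z_r+3\zeta(p^{1/2}+z_r)\le(1+6\beta)z_r .
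\]
So the probability that $\mathcal T$ votes for some window on which $\mu$ is constant is at most $4\beta$. By Markov's inequality, more than half of the training sets do so with probability at most $8\beta$. Summing over the designs gives $8\mathcal N\beta=\alpha$, which proves the theorem.

\medskip\noindent{\bf Remarks.}
(i) The argument needs no independence between windows and training sets, or among the training sets.

\smallskip\noindent
(ii) Let $\hat M$ be the largest number of disjoint reported intervals. Then $\p(\hat M\le M)\ge1-\alpha$ for every admissible noise.

\smallskip\noindent
(iii) The ingredients are familiar. The statistic $T_k$ is the adaptive matched filter of \cite{RFKN}, who assume independent training vectors. Condition \eqref{check} is a multivariate relative of the periodogram test of \cite{Fi}. The vote is the quantile aggregation used by \cite{MMB}. What is new is that by \eqref{key} the periodogram test makes the filter valid for every spectrum and every mean.

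\section{Local Power and Detection Thresholds}

\subsection{Comparison with known covariance}

A design \emph{fits} the background $(h_1,h_2)$ of $\tau$ if
\[
(u+1)r-1\le h_1,\qquad (v+1)r-1\le h_2 .
\]
Then for $k=\lfloor\tau/r\rfloor$ the window $I_k$ lies in the background, and $\E W_k=\delta_\tau e$. Let $\sigma_r(u,v)^2$ be the minimum of $a\T\Gamma a$ subject to $a\T e=1$. It equals $1/(e\T\Gamma^{-1}e)$ if $\Gamma$ is invertible. For $r=1$ it is the benchmark \eqref{sigma}.

We measure the sharpness of spectral peaks by
\begin{equation}\label{rho}
\rho=\max_{a\ne0,\ \omega}\ \frac{\E\big|n^{-1}\sum_{k=1}^n\mathrm e^{\ii k\omega}a\T N_k\big|^2}{a\T\Gamma a}.
\end{equation}
This is roughly the largest share of the variance of a contrast that falls in one frequency cell of width $1/n$. Call a design \emph{regular} if $\Gamma$ is invertible,
\[
\rho\le\beta^9/p^4\qquad\text{and}\qquad 10Mrn\le m .
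\]

\begin{theorem}\label{t2}
Let the noise be admissible, and let $\mathcal S$ be a set of change-points. For each $\tau\in\mathcal S$ choose a background and a regular design $(r,u,v,n)$ that fits it. Then all members of $\mathcal S$ are detected with probability at least
\[
1-C\beta-\sum_{\tau\in\mathcal S}\Phi\Big((1+15\beta)z_r-(1-3\beta)\frac{|\delta_\tau|}{\sigma_r(u,v)}\Big).
\]
\end{theorem}

The other change-points may have any sizes and locations. Only their number enters.

For example, suppose that the noise, or its sequence of increments, has a spectral density whose supremum is at most $R$ times its infimum. Neither smoothness nor a fixed $R$ is required. Let $w$ be the weights that $a\T N_0$ gives to that sequence. Each index lies in at most $p+2$ windows, so
\[
\Big|\sum_{k=1}^n\mathrm e^{\ii k\omega}w(\cdot-kr)\Big|^2\le(p+2)\,n\,|w|^2,
\qquad\text{and hence}\qquad \rho\le(p+2)R/n .
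\]
Now fix $\alpha$ and $\gamma>0$, and take $r=1$. If $h_1,h_2\in\mathcal D$ and $MR(h_1+h_2)^5\le m^{1-\gamma}$, then for large $m$ some $n$ gives a regular design, and
\begin{equation}\label{marg}
\p(\tau\text{ is detected})\ge\Phi\Big(\frac{|\delta_\tau|}{\sigma(h_1,h_2)}-(2\log m)^{1/2}\Big)-o(1).
\end{equation}
Up to $o(1)$, the right side is the marginal power of the LLR statistic with known covariance and a Bonferroni threshold for $m$ positions.

\subsection{The exact threshold}

Now let the noise be stationary, with $\Cov(\varepsilon_0,\varepsilon_k)=(2\pi)^{-1}\int_{-\pi}^\pi\mathrm e^{\ii k\lambda}f(\lambda)\,d\lambda$ and
\begin{equation}\label{f}
f(\lambda)=|\lambda|^{-2d}g(\lambda),\qquad |d|<\tfrac12,\qquad g\text{ continuous and positive on }[-\pi,\pi].
\end{equation}
This includes stationary invertible ARMA and ARFIMA processes and fractional Gaussian noise. Fix $\Lambda\ge1$, and call a background \emph{balanced} if $1/\Lambda\le h_2/h_1\le\Lambda$. Put
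\[
b(h,K)=\{2\log(m/h)\}^{1/2}+\{2\log K\}^{1/2}.
\]

\begin{theorem}\label{t3}
Fix $f$ as in \eqref{f} and $\alpha,\gamma\in(0,1)$, and let $m\to\infty$. The means, the backgrounds and $K\ge1$ may depend on $m$.

{\rm(a)} Suppose that $K$ of the $M$ change-points have balanced backgrounds, not necessarily equal, for which
\[
\frac{|\delta_\tau|}{\sigma(h_1,h_2)}\ge(1+\gamma)\,b(h_1,K)
\qquad\text{and, uniformly,}\qquad
\frac{\log\{m/(Mh_1)\}}{\log\log m}\to\infty .
\]
Then the procedure of Section 2 detects all $K$ with probability tending to 1.

{\rm(b)} Let $(h_1,h_2)$ be balanced, with $\log\{m/(Kh_1)\}/\log\log m\to\infty$. Consider any procedure of level $\alpha$ for this noise; it may use $f$. There is a mean with $O(K)$ change-points, $K$ of which have background $(h_1,h_2)$ and
\[
\frac{|\delta_\tau|}{\sigma(h_1,h_2)}=(1-\gamma)\,b(h_1,K),
\]
such that these $K$ are all detected with probability at most $\alpha+o(1)$.
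\end{theorem}

The proof is in Appendix B. It also shows that if $h_1\to\infty$ and $h_2/h_1\to y\in(0,\infty)$, then
\begin{equation}\label{asym}
\sigma(h_1,h_2)^2\sim g(0)\,c_d(y)^2\,h_1^{2d-1},\qquad
c_d(y)^2=\inf_w\frac1{2\pi}\int_{\mathbb R}|\hat w(t)|^2|t|^{-2d}\,dt .
\end{equation}
Here $\hat w(t)=\int\mathrm e^{\ii tx}w(x)\,dx$, and $w$ ranges over functions of bounded variation supported in $[-1,y]$ with $\int w=0$ and $\int_0^yw=1$. For short memory, $c_0(y)^2=1+1/y$, so that $\sigma^2\sim f(0)(1/h_1+1/h_2)$.

\medskip\noindent{\bf Remarks.}
(i) For independent noise the threshold is that of \cite{JW}. For $d\ne0$ it appears to be new even when $f$ is known.

\smallskip\noindent
(ii) The sparsity condition in (a) allows $M=m^a$ and $h_1=m^{a'}$ whenever $a+a'<1$. Backgrounds may also stay bounded. The threshold then depends on the whole spectrum and not only on its behavior at zero.

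\smallskip\noindent
(iii) If (a) applies to all change-points, with disjoint backgrounds, then $\hat M=M$ with probability at least $1-\alpha-o(1)$. With that probability, each member of a largest disjoint family of reported intervals contains exactly one change-point.

\section{Spectral Lines}

If the spectrum has a strong line, the training sets may be rejected. The procedure then keeps its level but loses power. For backgrounds of fixed length, a second procedure removes this exception.

Enumerate once and for all the nonzero, finitely supported rational sequences $w$ with $\sum w_i=0$. The \emph{span} of $w$ is the smallest interval containing its support. For a sequence whose span has length at most $m/2$, let $Y_k=\sum_iw_iX_{k+i}$ for the $J\ge m/2$ shifts $k$ that keep the span in $[1,m]$. Put $q=\ell^{-1/16}$ and $x_q=\Phi^{-1}(1-q)$, and let $Q$ be the $\lceil qJ\rceil$th largest of the $|Y_k|$. Report the span shifted by $k$ if
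\begin{equation}\label{second}
|Y_k|>(1+q)(2\ell)^{1/2}\,Q/x_q .
\end{equation}
Do this for the first $\lfloor\alpha\ell^{1/17}/C_0\rfloor$ sequences on the list, skipping any that are too long. The absolute constant $C_0$ is taken so large that none is used unless $q\le1/4$.

\begin{theorem}\label{t4}
For a suitable $C_0$, this procedure has level $\alpha$ for every admissible noise.

Moreover, fix $\alpha,\gamma\in(0,1)$, any admissible noise, and any $(h_1,h_2)$ with $\sigma(h_1,h_2)>0$. Suppose that $M\le m/\log m$, and that $K$ change-points have background $(h_1,h_2)$ and
\[
|\delta_\tau|/\sigma(h_1,h_2)\ge(1+\gamma)\,b(1,K).
\]
Then all $K$ are detected with probability tending to 1 as $m\to\infty$.
\end{theorem}

The proof is in Appendix C. Running both procedures at level $\alpha/2$ gives one procedure of level $\alpha$ with the asymptotic power properties of both.

\section{Discussion}

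For normal noise with stationary increments, strong control of false positives needs no assumption on the covariance. The loss of power noted by \cite{FLS} can also be avoided. Under \eqref{f}, and for change-points that do not fill the sequence, knowing the covariance does not lower the detection threshold.

The constants have been chosen to keep the proofs short. Theorem \ref{t1} holds for every $m$, but the power guarantees take effect only at sample sizes far beyond those met in practice. We have made no numerical study. A practical version would need a sharper calibration of \eqref{check}.

Three theoretical questions remain. We have not determined the threshold when $Mh_1$ is within a power of $\log m$ of $m$. For long backgrounds and spectra outside \eqref{f}, Theorem \ref{t2} bounds the power, but we have no matching lower bound. Finally, the requirement of disjoint backgrounds in Remark (iii) of Section 3 may cost a constant factor when the goal is to estimate $M$ exactly.

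\section{Appendix}

\subsection{Appendix A}

Here we complete the proof of Theorem \ref{t1} and prove Theorem \ref{t2}. We use two claims, which are established at the end of this appendix.

\begin{claim}\label{c1}
Let $(\xi_k)$ be a centered stationary real sequence such that $\E|n^{-1}\sum_{k=1}^n\mathrm e^{\ii k\omega}\xi_k|^2\le V$ for all $\omega$. Then the covariance matrix of $(\xi_1,\dots,\xi_n)$ has norm at most $4nV$.
\end{claim}

For a training set with $G$ invertible, define
\[
V=\max_{a\T Ga=1,\ \omega}\ \E\big|a\T\{\hat W(\omega)-\E\hat W(\omega)\}\big|^2 .
\]

\begin{claim}\label{c2}
We have $\E\|A-I\|^2\le16p^2V$.
\end{claim}

\begin{proof}[Proof of \eqref{key}]
Let $V_0=\beta^3/(16p^3)$. If $V\le V_0$, Claim \ref{c2} gives
\[
\p(\|A-I\|>\zeta)\le16p^2V_0/\zeta^2=\beta .
\]
If $V>V_0$, we show that acceptance is unlikely. Take $a$ and $\omega$ attaining $V$. On acceptance, the Cauchy--Schwarz inequality gives $|a\T\hat W(\omega)|^2\le\eta\,a\T\hat\Sigma a$. Since $\E\,a\T\hat\Sigma a=1$, we have $a\T\hat\Sigma a\le1/\beta$ except with probability $\beta$. The real or the imaginary part of $a\T\hat W(\omega)$ is normal with variance at least $V/2$. Whatever its mean, its density is at most $(\pi V)^{-1/2}$. Therefore
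\[
\p(\mathcal T\text{ is accepted})\le\beta+2\Big(\frac{\eta}{\pi\beta V_0}\Big)^{1/2}=\beta+\frac{8\beta}{5\pi^{1/2}}\le2\beta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{pert}]
We have $T_k=\theta\,(A^{-1}s)\T G^{-1/2}W_k$, where $\theta=(s\T A^{-1}s)^{-1/2}$. If $\|A-I\|\le\zeta\le1/8$, then $|\theta-1|\le\zeta$ and $\|A^{-1}-I\|\le8\zeta/7$. Hence $|\theta A^{-1}s-s|\le3\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We may assume $M\ge1$. Fix a regular design. Averaging the numerator of \eqref{rho} over $\omega$ shows that $\rho\ge1/n$, so $n\ge p^4/\beta^9\ge p+2$. There are at least $m/r-(p+2)$ windows, and so at least $m/(rn)-2\ge8M$ training sets.

Call a training set \emph{clean} if $\mu$ is constant on each of its windows. A change-point affects at most $p+2$ consecutive windows, hence at most two training sets. Thus at least three quarters of the training sets are clean.

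For a clean set, $G=\Gamma$ and $V=\rho$. By Claim \ref{c2},
\[
\p(\|A-I\|>\zeta)\le16p^3\rho/\beta^2\le16\beta^7 .
\]
When $\|A-I\|\le\zeta$, the left side of \eqref{check} is at most $2\max_\omega|\Gamma^{-1/2}\hat W(\omega)|^2$. Up to a factor of modulus one, each coordinate of $\Gamma^{-1/2}\hat W$ is a trigonometric polynomial of degree at most $n$. Its values are centered normal with variance at most $\rho$. By Bernstein's inequality, its maximum modulus is at most twice its maximum over $\lceil2\pi n\rceil$ equally spaced points. Hence
\[
\E\max_\omega|\Gamma^{-1/2}\hat W(\omega)|^2\le Cp\rho\log(2n)\le Cp\rho/\beta .
\]
By Markov's inequality, a clean set is accepted and has $\|A-I\|\le\zeta$, except with probability $16\beta^7+Cp\rho/(\beta\eta)\le C\beta^2$. Call such a set \emph{good}. A second use of Markov's inequality shows that more than half of all training sets are good, except with probability $C\beta^2$. Also
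\[
\max_k|\Gamma^{-1/2}N_k|\le p^{1/2}+2z_r,
\]
except with probability $(m/r)\exp(-2z_r^2)\le\beta^4$. These two statements hold for all regular designs together, except with probability $C\mathcal N\beta^2\le C\beta$.

Now let $\tau\in\mathcal S$, $k=\lfloor\tau/r\rfloor$ and $\sigma_r=\sigma_r(u,v)$. For clean sets, $\Gamma^{-1/2}W_k=(\delta_\tau/\sigma_r)s+\Gamma^{-1/2}N_k$. The variable $Z=s\T\Gamma^{-1/2}N_k$ is standard normal and does not depend on the training set. By \eqref{pert}, every good set has
\[
|T_k-\delta_\tau/\sigma_r-Z|\le3\beta|\delta_\tau|/\sigma_r+9\beta z_r .
\]
All good sets therefore vote for $I_k$, unless
\[
\operatorname{sign}(\delta_\tau)Z\le(1+15\beta)z_r-(1-3\beta)|\delta_\tau|/\sigma_r .
\]
Summing the probabilities of these events over $\mathcal S$ completes the proof.
\end{proof}

\begin{proof}[Proof of Claim \ref{c1}]
Let $\kappa_j=\Cov(\xi_0,\xi_j)$ and
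\[
S_n(\omega)=\frac1n\E\Big|\sum_{k=1}^n\mathrm e^{\ii k\omega}\xi_k\Big|^2=\sum_{|j|<n}\Big(1-\frac{|j|}n\Big)\kappa_j\mathrm e^{\ii j\omega}.
\]
Then $0\le S_n\le nV$. Stationarity and the triangle inequality give $S_{2n}\le2nV$. The de la Vall\'ee Poussin mean $2S_{2n}-S_n$ is at most $4nV$, and it has Fourier coefficients $\kappa_j$ for $|j|\le n$. For real $x_1,\dots,x_n$ it follows that
\[
\sum_{j,k}x_jx_k\kappa_{j-k}=\frac1{2\pi}\int_{-\pi}^\pi\Big|\sum_kx_k\mathrm e^{\ii k\omega}\Big|^2(2S_{2n}-S_n)(\omega)\,d\omega\le4nV|x|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim \ref{c2}]
After a linear transformation we may take $G=I$, so that $A=\hat\Sigma$. For a unit vector $a$, let $x$ and $B$ be the mean and covariance matrix of $(a\T W_k)_{k\in\mathcal T}$. Then $|x|^2+\tr B=n$, and $\|B\|\le4nV$ by Claim \ref{c1}. Hence
\[
\Var(a\T Aa)=\frac{2\tr B^2+4x\T Bx}{n^2}\le\frac{4\|B\|}n\le16V .
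\]
An off-diagonal entry of $A$ is half the difference of two such quadratic forms, so it too has variance at most $16V$. Since $\E A=I$, summing over the $p^2$ entries proves the claim.
\end{proof}

\subsection{Appendix B}

Here we prove Theorem \ref{t3} and \eqref{asym}. Constants may depend on $f$, $\Lambda$ and $\gamma$. For sequences let $\hat w(\lambda)=\sum_jw_j\mathrm e^{\ii j\lambda}$, and put
\[
\|w\|_f^2=\frac1{2\pi}\int_{-\pi}^\pi|\hat w|^2f=\Var\Big(\sum_j w_j\varepsilon_j\Big),\qquad
\|\nu\|_*^2=\frac1{2\pi}\int_{-\pi}^\pi\frac{|\hat\nu|^2}f .
\]
By the Cauchy--Schwarz inequality and direct integration,
\begin{equation}\label{cs}
\Big|\sum_jw_j\nu_j\Big|\le\|w\|_f\|\nu\|_*,\qquad \|\mathbf 1_I\|_*^2\le C|I|^{1-2d}\quad\text{for every interval }I .
\end{equation}
We again use two claims, proved afterwards.

\begin{claim}\label{c3}
For every design, $\Gamma$ is invertible and $\rho\le Cp^4/n$.
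\end{claim}

\begin{claim}\label{c4}
For every $\gamma>0$ there is an $L$ such that each balanced $(h_1,h_2)$ has the following properties.

(i) There are a power of two $r\ge h_1/L$ and integers $1\le u,v\le L$ that fit $(h_1,h_2)$ and satisfy $\sigma_r(u,v)\le(1+\gamma)\sigma(h_1,h_2)$.

(ii) There are an integer $D\le Lh_1$ and a sequence $\phi$ with at most $L$ jumps, including a jump of size 1 at 0 with background $(h_1,h_2)$. This background and the support of $\phi$ lie in one interval of $D$ integers. For every finitely supported real sequence $x$,
\[
\Big\|\sum_jx_j\phi(\cdot-jD)\Big\|_*^2\le(1+\gamma)\,\frac{|x|^2}{\sigma(h_1,h_2)^2}.
\]
\end{claim}

\begin{proof}[Proof of Theorem \ref{t3}]
(a) For each of the $K$ change-points take $r,u,v$ from Claim \ref{c4}(i), with $\gamma/4$ in place of $\gamma$. For large $m$, $u,v\in\mathcal D$. By Claim \ref{c3}, there is a power of two $n\le C\beta^{-9}$ for which $\rho\le\beta^9/p^4$. Since $r\le h_1$, and $m/(Mh_1)$ exceeds every power of $\log m$, the design is regular.

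Moreover $z_r\sim\{2\log(m/h_1)\}^{1/2}$ and $|\delta_\tau|/\sigma_r(u,v)\ge(1+\gamma/2)\,b(h_1,K)$. For large $m$, each term of the sum in Theorem \ref{t2} is therefore at most
\[
\Phi\Big(-\{2\log K\}^{1/2}-\frac\gamma4\{2\log(m/h_1)\}^{1/2}\Big)=o(1/K).
\]

(b) Take $\phi$ and $D$ from Claim \ref{c4}(ii). Divide $[1,m]$ into $J=\lfloor m/D\rfloor$ slots of length $D$, each holding one translate of $\phi$. Let
\[
\delta=(1-\gamma)\,\sigma(h_1,h_2)\,b(h_1,K),\qquad a=(1+\gamma)^{1/2}\delta/\sigma(h_1,h_2)\le(1-\gamma/2)\,b(h_1,K).
\]
Let $B$ be the $m\times J$ matrix whose columns are the translates multiplied by $\delta$. Choose a set $S$ of $K$ slots uniformly at random, and put $\mu=B\mathbf 1_S$. This mean has at most $LK$ change-points.

Let $\Sigma$ be the covariance matrix of the noise. By \eqref{cs} and Claim \ref{c4}(ii), $|w\T Bx|\le a\|w\|_f|x|$ for all $w$ and $x$. Hence $\Sigma-a^{-2}BB\T$ is positive semidefinite. The data can thus be generated from $Y\sim N(a\mathbf 1_S,I_J)$, by adding to $a^{-1}BY$ an independent centered normal vector with this covariance.

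Given $Y$, the most probable value of $S$ is the set of the $K$ largest coordinates. Now
\[
\min_{j\in S}Y_j\le a-\{2\log K\}^{1/2}+O_P(1),\qquad
\max_{j\notin S}Y_j\ge\{2\log(J-K)\}^{1/2}-O_P(1),
\]
and $\log(J-K)\sim\log(m/h_1)\to\infty$. So the probability that any estimator equals $S$ tends to 0.

Let $\hat S$ be the set of slots whose background contains a reported interval. If there is no false positive and all $K$ change-points are detected, then $\hat S=S$. The probability of detecting all $K$, averaged over $S$, is therefore at most $\alpha+o(1)$. Some $S$ does no better than the average.
\end{proof}

\begin{proof}[Proof of Claim \ref{c3}]
Write $a\T N_0=\sum_iw_i\varepsilon_i$. Then $w=\sum_ja_j\psi_j$, where $\psi_j$ gives the difference of the $(j+1)$th and $j$th group averages. The coefficient $a_j$ is the sum of $w$ over the part of the window to the right of the $j$th group. By \eqref{cs},
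\[
|a_j|\le Cp\,r^{1/2-d}\,\|w\|_f .
\]
In particular $\Gamma$ is invertible.

On $[-\pi,\pi]$ we have $|\hat\psi_j(\lambda)|\le C\min\{r|\lambda|,1/(r|\lambda|)\}$. On the arc $|\lambda-2\pi l/r|\le\pi/r$ this gives $|\hat\psi_j|^2f\le Cr^{2d}(1+|l|)^{-2-2d}$. The integral of $|\sum_{k=1}^n\mathrm e^{\ii k(\omega+r\lambda)}|^2$ over such an arc is $2\pi n/r$. Summing over $l$, which is possible because $d>-1/2$, we get
\[
\Big\|\sum_{k=1}^n\mathrm e^{\ii k\omega}\psi_j(\cdot-kr)\Big\|_f^2\le Cn\,r^{2d-1}.
\]
The triangle inequality over the $p$ values of $j$ now gives $\rho\le Cp^4/n$.
\end{proof}

\begin{proof}[Proof of Claim \ref{c4} and of \eqref{asym}]
We first consider a sequence of backgrounds with $h=h_1\to\infty$ and $h_2/h_1\to y$. For functions on $\mathbb R$ write $[w]_s^2=(2\pi)^{-1}\int|\hat w(t)|^2|t|^{2s}dt$. Put $c=c_d(y)$. It is positive, since $1\le[w]_{-d}[\mathbf 1_{[0,y]}]_d$ for every $w$ in \eqref{asym}.

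\emph{Scaling.} Suppose that the functions $x\mapsto a_h(\lceil hx\rceil)$ have uniformly bounded supports and total variations, and converge in $L^1$ to $a$. Then $h^{-1}\hat a_h(t/h)\to\hat a(t)$ locally uniformly. Summation by parts bounds $|h^{-1}\hat a_h(t/h)|$ by $C/(1+|t|)$ for $|t|\le\pi h$. By dominated convergence,
\begin{equation}\label{scale}
h^{-1-2d}\|a_h\|_f^2\to g(0)[a]_{-d}^2,\qquad h^{2d-1}\|a_h\|_*^2\to[a]_d^2/g(0).
\end{equation}

\emph{Upper bound.} Suppose $r/h\to0$, and let $u,v$ be the largest integers that fit. Take any $w$ allowed in \eqref{asym}. On each group of the window $I_0$, let $a_h$ be the average of $w(\cdot/h)$ over that group, and let $a_h=0$ elsewhere. Add constants tending to zero on the left groups and on the right groups, so that their sums are exactly $-h$ and $h$. Then $a_h/h$ competes in the definition of $\sigma_r(u,v)$, and \eqref{scale} gives
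\begin{equation}\label{up}
\limsup h^{1-2d}\sigma_r(u,v)^2\le g(0)c^2 .
\end{equation}

\emph{Duality.} We use the following facts \citep[Section 1.3]{BCD}. For $|s|<1/2$, the homogeneous Sobolev space $\dot H^s(\mathbb R)$ with norm $[\cdot]_s$ is a Hilbert space of distributions, smooth compactly supported functions are dense in it, and its dual is $\dot H^{-s}$.

Let $\mathcal U$ be spanned by $\mathbf 1_{[-1,y]}$ and the compactly supported step functions that vanish on $(-1,y)$. The distance in $\dot H^d$ from $\mathbf 1_{[0,y]}$ to $\mathcal U$ is the supremum of $\langle w,\mathbf 1_{[0,y]}\rangle$ over all $w$ that annihilate $\mathcal U$ and have $[w]_{-d}\le1$.

Smooth compactly supported functions are norm limits of step functions, so such a $w$ is supported in $[-1,y]$. Contracting it slightly towards 0 and mollifying approximates it in norm by smooth functions supported in $[-1,y]$. Their integrals tend to zero, and can be made exactly zero by subtracting small multiples of $\mathbf 1_{[-1,y]}$. Hence the supremum is at most $1/c$.

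For any $\gamma'>0$ there is thus a compactly supported step function $\phi$, constant on $(-1,0)$ and on $(0,y)$, with a unit jump at 0 and $[\phi]_d<(1+\gamma')/c$. We may also assume $\int\phi=0$, since $[T^{-1}\mathbf 1_{[-T,T]}]_d^2=CT^{-1-2d}\to0$ as $T\to\infty$.

Form a sequence $\phi_h$ by moving each breakpoint $x$ of $\phi$ to an integer $hx+o(h)$, with $-1,0,y$ going to $-h_1,0,h_2$. Add a constant tending to zero, on an interval of length $O(h)$ containing the support and the background, so that $\sum_i\phi_h(i)=0$. Every $w$ allowed in \eqref{sigma} has $\sum_i w_i\phi_h(i)=1$. By \eqref{cs}, $\sigma(h_1,h_2)\ge1/\|\phi_h\|_*$. Now \eqref{scale}, together with \eqref{up} for $r=1$, proves \eqref{asym}.

\emph{Part {\rm(i)}.} Suppose that (i) fails for a sequence $L\to\infty$ and corresponding backgrounds. Then $\max(h_1,h_2)>L$, since otherwise $r=1$ would do. Pass to a subsequence with $h_2/h_1\to y$. Let $r$ be the least power of two not below $\max(h_1,h_2)/L$, and let $u,v$ be the largest integers that fit. Then $u,v\le L$ and $r/h_1\to0$. So \eqref{up} and \eqref{asym} give a contradiction.

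\emph{Part {\rm(ii)}.} Any sequence of balanced backgrounds has a subsequence that is either constant or of the kind just considered. It suffices to find one $L$ that works eventually along such a subsequence. For a finitely supported $\phi$ let $H=|\hat\phi|^2/f$, extended periodically. Parseval's identity gives
\begin{equation}\label{alias}
\Big\|\sum_jx_j\phi(\cdot-jD)\Big\|_*^2\le|x|^2\,\sup_\omega\frac1D\sum_{l=0}^{D-1}H\Big(\frac{\omega+2\pi l}D\Big).
\end{equation}

If $h\to\infty$, use $\phi_h$ and $D=L'h$, where $L'$ is a fixed integer. Since $\phi_h$ sums to zero, $|h^{-1}\hat\phi_h(t/h)|\le C\min(|t|,1/|t|)$. So on $|t|\le\pi h$ the functions $h^{2d-2}H(t/h)$ are bounded by $C(1+|t|)^{2d-2}$. They converge locally uniformly to the continuous function $|\hat\phi(t)|^2|t|^{2d}/g(0)$. The supremum in \eqref{alias}, divided by $h^{1-2d}$, is a supremum of Riemann sums of mesh $2\pi/L'$, each divided by $2\pi$. It tends to $[\phi]_d^2/g(0)$ as first $h\to\infty$ and then $L'\to\infty$. By \eqref{asym}, (ii) holds once $\gamma'$ is small and $L'$ is large.

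If $(h_1,h_2)$ is constant, let $w$ attain \eqref{sigma}, write $\sigma=\sigma(h_1,h_2)$, and put
\[
\nu_i=\sigma^{-2}\Cov\Big(\varepsilon_i,\sum_jw_j\varepsilon_j\Big).
\]
By the Lagrange conditions, $\nu$ equals a constant plus $\mathbf 1\{i>0\}$ on the background. Also $\hat\nu=f\hat w/\sigma^2$, so $\|\nu\|_*=1/\sigma$.

Both $f$ and $1/f$ are integrable. Hence trigonometric polynomials are dense in $L^2(1/f)$, and each Fourier coefficient is continuous on that space. We can therefore approximate $\nu$ in $\|\cdot\|_*$ by a finitely supported $\phi$ that agrees with it on the background. By \eqref{cs}, subtracting a small constant on a long interval makes $\sum_i\phi_i=0$ at an arbitrarily small cost. Then $H$ is continuous, and the supremum in \eqref{alias} tends to $\|\phi\|_*^2$ as $D\to\infty$. This proves (ii).
\end{proof}

\subsection{Appendix C}

\begin{proof}[Proof of Theorem \ref{t4}]
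For the level, it suffices to show that one sequence $w$ gives a false positive with probability at most $C\ell^{-1/17}$. The sequence $Y_k-\E Y_k$ is stationary and normal. If its variance is zero, \eqref{second} fails wherever $\E Y_k=0$. Otherwise, by scale invariance, we may take the variance to be 1.

Cut $[0,\pi]$ into $m$ equal intervals, and pair each with its mirror image. Call a pair \emph{heavy} if its spectral mass exceeds $\ell^{-1/2}$. Write $Y_k-\E Y_k=U_k+U_k'$, where $U$ and $U'$ are the independent stationary components carried by the heavy pairs and by the rest. Let $t=\Var U_k'$.

The component on a pair of mass $\kappa$ centered at $\pm\lambda_0$ has the form $\operatorname{Re}\{\mathrm e^{\ii\lambda_0k}\chi(k)\}$, where
\[
\E|\chi(x)|^2\le C\kappa,\qquad \E|\chi'(x)|^2\le C\kappa/m^2 .
\]
Integrating $|\chi'|$ shows that its maximum modulus over $m$ consecutive indices has mean at most $C\kappa^{1/2}$. There are at most $\ell^{1/2}$ heavy pairs, so $\E\max_k|U_k|\le C\ell^{1/4}$. Except with probability $C\ell^{-1/8}$, we therefore have
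\begin{equation}\label{max}
\max_k|Y_k-\E Y_k|\le(2t\ell)^{1/2}+\ell^{3/8}.
\end{equation}

Suppose first that $t\ge\ell^{-1/8}$. No pair carries more than $\ell^{-1/2}$ of the spectral mass of $U'$. Summing the squared Dirichlet kernel over the pairs shows that Claim \ref{c1} applies to $U'$, with $n=J$ and $V=C\ell^{-1/2}$. The covariance matrix of $U'$ then has norm at most $CJ\ell^{-1/2}$ and trace $Jt$. So the average absolute correlation between two of its coordinates is at most
\[
C(\ell^{-1/2}/t)^{1/2}\le C\ell^{-3/16}.
\]

Condition on $U$. Each event $\{|Y_k|>t^{1/2}x_q\}$ has probability at least $2q$, whatever the conditional mean. The maximal correlation of two jointly normal variables is their absolute correlation (Gebelein's inequality). So the fraction of these events that occur has variance at most $C\ell^{-3/16}$. By Chebyshev's inequality, $Q>t^{1/2}x_q$ except with probability $C\ell^{-3/16}/q^2=C\ell^{-1/16}$. The right side of \eqref{second} then exceeds that of \eqref{max}, and there is no false positive.

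Suppose instead that $t<\ell^{-1/8}$. The right side of \eqref{max} is then at most $3\ell^{7/16}$, so a false positive requires $Q\le3x_q\ell^{-1/16}$. If $Q\le x$, at least half of the $|Y_k|$ are at most $x$. Each $Y_k$ has density at most $1/2$, so Markov's inequality gives $\p(Q\le x)\le2x$. Since $x_q\le C(\log\ell)^{1/2}$, the required bound follows.

For the power, choose a rational $w$ allowed in \eqref{sigma} whose contrast has standard deviation $\sigma'\le(1+\gamma/3)\sigma(h_1,h_2)$. It is in use for all large $m$. At most $M(h_1+h_2)=o(qJ)$ of the $Y_k$ have nonzero mean. Let $q'=q/\log(1/q)$, so that $q'=o(q)$ and $x_{q'}\sim x_q$. By Markov's inequality, $o_P(qJ)$ of the remaining $|Y_k|$ exceed $\sigma'x_{q'}$. With probability tending to 1, the right side of \eqref{second} is thus at most $(1+o(1))\sigma'(2\ell)^{1/2}$.

At each of the $K$ change-points, $Y_\tau\sim N(\delta_\tau,\sigma'^2)$ and $|\delta_\tau|/\sigma'\ge(1+\gamma/2)\,b(1,K)$. A union bound completes the proof.
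\end{proof}

\end{document}
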